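\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\centering\large\sc}{\thesection.}{0.7em}{}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cf}{\mathbf{C}^\flat}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
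\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title{\large\bf Local freeness and Euler characteristics\\ for families of $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether an algebraic family of \'etale $(\varphi,\Gamma)$-modules is free Zariski locally on the base. We show that this holds for Fontaine's modules over $\Qp$, once the coefficient field is large enough, and that it fails for a general $p$-adic field. Away from $p$, we find the exact exponent of the stable obstruction. We also refine Tate's local Euler characteristic formula to an identity in the Grothendieck group of the base.
\end{abstract}

\section{Introduction}

Let $K$ be a finite extension of $\Qp$, with residue field $k$ of cardinality $q$. By a theorem of Fontaine \cite{Fon90}, representations of $G_K$ over a finite field $\F$ of characteristic $p$ can be traded for \'etale $(\varphi,\Gamma)$-modules. If $\F$ is replaced by a finite type $\F$-algebra $A$, there are in general more $(\varphi,\Gamma)$-modules than Galois representations. It is the former which make up the moduli stack of Emerton and Gee \cite{EG22}.

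The module underlying such a family is finite projective over a ring of the form $A((T))$. A module of this kind need not be free Zariski locally on $\Spec A$; one obstruction, due to Drinfeld \cite{Dri06}, lies in $K_{-1}(A)$. Pappas and Rapoport \cite{PR09} put \textit{fpqc} local freeness into the definition of their stacks of $\varphi$-modules. Emerton and Gee allow all projective modules, and reduce to the free case when they need to (see \cite[\S 5]{EG19}). This leaves the question of whether the actions of $\varphi$ and $\Gamma$ force local freeness. For the Zariski topology, the only case that we know in the literature is that of rank one, where the answer follows from the classification in \cite[Prop.~7.2.17]{EG22} and \cite{Pha22}.

A related question concerns the Herr complex $\C^\bullet(M)$ of a family $M$ (\cite{Her98}). This is a perfect complex of $A$-modules, so it has a class in $K_0(A)$. Tate's Euler characteristic formula gives the rank of this class, and the versions for analytic families in \cite{KPX14} and \cite{Bel21} are again statements about the rank. As $M$ has no underlying representation, it is not obvious what the class itself should be.

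In this note we take up both questions. Let $K_\infty$ be one of the following extensions of $K$:
\begin{itemize}
\item[(a)] the field $K(\mu_{p^\infty})$, as in Fontaine's theory in its usual form;
\item[(b)] the cyclotomic $\Zp$-extension, as in \cite{EG22};
\item[(c)] the Lubin--Tate extension attached to a uniformizer of $K$, as in \cite{KR09}.
\end{itemize}
Each gives a notion of projective \'etale $(\varphi,\Gamma)$-module with $A$-coefficients, which we call a \textit{family}. The three categories of families are equivalent (\cite{Pha23}), but their underlying modules turn out to behave differently. Our first result is positive.

\begin{thm}[Theorem \ref{Qp main} and Corollary \ref{Qp free}]\label{intro Qp}
Let $K=\Qp$, and let $D$ be a family of type \emph{(a)} and rank $d$ over $A$.
\begin{itemize}
\item[\emph{(1)}] We have $[D]=-[\C^\bullet(D)]\otimes_AA((T))$ in $K_0(A((T)))$.
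\item[\emph{(2)}] If $H^0$ and $H^2$ vanish on every closed fibre of $D$, then $D$ is isomorphic to $H^1(\C^\bullet(D))\otimes_AA((T))$ as an $A((T))$-module.
\item[\emph{(3)}] If $\#\F>2d+1$, then $D$ is free Zariski locally on $\Spec A$.
\end{itemize}
\end{thm}

The proof identifies $D$ with a part of $D^{\psi=0}$, in such a way that $T$ becomes $\gamma-1$. The module $D^{\psi=1}$ then provides an integral structure. The relation between $D^{\psi=1}$ and $D^{\psi=0}$ goes back to Fontaine (see \cite{Her98}, \cite{CC99}). It is used for analytic families in \cite{KPX14}, and on determinants in \cite{Nak17}.

For general $K$ the answer is negative. Let $e_\infty$ be the prime-to-$p$ part of the ramification index of $K_\infty/K$, and set
\[
N:=(q-1)/e_\infty .
\]
Thus $N$ is $(q-1)/e(K(\mu_p)/K)$ in case (a), $q-1$ in case (b), and $1$ in case (c).

\begin{thm}[Proposition \ref{upper bound} and Theorem \ref{counterexample}]\label{intro general}
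Let $K$ and $K_\infty$ be as above.
\begin{itemize}
\item[\emph{(1)}] For every family $M$ over $A$, there is an $s\geq 0$ such that $p^sN[M]$ comes from $K_0(A)$. In particular, $M^{\oplus p^sN}$ is stably free Zariski locally on $\Spec A$.
\item[\emph{(2)}] For $\F$ large enough, there are a finite type $\F$-domain $A$, a closed point $x$ of $\Spec A$ and a family $M$ over $A$ with the following property: if $M^{\oplus m}$ is stably free on a neighbourhood of $x$, then $N$ divides $m$.
\end{itemize}
\end{thm}

For example, local freeness fails in case (a) whenever $k\neq\F_p$. In case (b) it fails even for $K=\Qp$, if $p$ is odd. In case (c) there is no obstruction away from $p$, and this provides a substitute for the missing underlying representation.

\begin{thm}[Theorem \ref{Euler}]\label{intro Euler}
Let $M$ be a family of type \emph{(c)} over $A$. There is a unique $\kappa(M)\in K_0(A)[1/p]$ whose image in $K_0(A((T)))[1/p]$ is $[M]$. After a finite extension of $\F$, we have
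\[
[\C^\bullet(M)]=-[K:\Qp]\,\kappa(M)\quad\text{in }K_0(A)[1/p].
\]
If $A$ is regular, all of this holds without inverting $p$.
\end{thm}

We deduce this from Theorem \ref{intro Qp} by passing to the tilt of a completed algebraic closure of $K$, where we can apply the comparison of \cite{Pha23}.

Note that for $K\neq\Qp$ our positive results only concern classes in $K_0$. We do not determine the $p$-primary part of the obstruction, and we do not decide whether families are free \'etale locally in that case.

\section{Generalities on families}

\subsection{Setup}
Let $\Cf$ be the tilt of a completed algebraic closure of $K$, and let $I_K\subseteq G_K$ be the inertia group. Fix $K_\infty$ as in (a), (b) or (c), and put $\Gamma:=\mathrm{Gal}(K_\infty/K)$. In case (c) we use the formal group attached to $\pi T+T^q$, where $\pi$ is the chosen uniformizer.

Let $\E=k_\infty((T))\subseteq\Cf$ be the field of norms of $K_\infty/K$. It carries an action of $\Gamma$, and there is an isomorphism $G_{\E}\cong G_{K_\infty}$ which respects inertia (\cite{Win83}). If $\Theta$ denotes the prime-to-$p$ part of the abelian group $\Gamma$, then $\E/\E^\Theta$ is Galois with group $\Theta$ and ramification index $e_\infty$. We put $q_\infty:=\#k_\infty$, and we fix a finite field $\F$ containing $k_\infty$ for all three choices of $K_\infty$.

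\subsection{Coefficients}
Let $A$ be an $\F$-algebra. It is of finite type unless we say otherwise. In cases (a) and (b) we set $\E_A:=\E\hot_{\F_p}A$, and let $\varphi$ be induced by the $p$-power map of $\E$. In case (c) we set $\E_A:=\E\hot_kA=A((T))$, and let $\varphi$ be induced by the $q$-power map. In all cases, $\varphi_q$ and $\Phi$ denote the maps induced by the $q$-power and $q_\infty$-power maps. All these maps are $A$-linear, as is the action of $\Gamma$.

\begin{defn}
A \textit{family} over $A$ is a finite projective $\E_A$-module $M$ of constant rank, with commuting continuous semilinear actions of $\varphi$ and $\Gamma$, such that $\varphi^*M\to M$ is bijective.
\end{defn}

In cases (a) and (b), the ring $\E_A$ is a product of copies of $A((T))$ indexed by the embeddings $k_\infty\to\F$, and $\varphi$ permutes the factors cyclically. We write $M^\circ$ for the factor of $M$ at the given embedding. The other factors are pullbacks of $M^\circ$ along the maps $T\mapsto T^{p^j}$. In case (c) we put $M^\circ:=M$. Thus $M^\circ$ is always an \'etale $\Phi$-module over $A((T))$, with $\Phi(T)=T^{q_\infty}$.

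Families of types (a) and (b) correspond to each other by Galois descent. They form a limit preserving stack (\cite[Lem.~3.2.19]{EG22}). For type (c), put $\Cf_A:=\Cf\hot_{\F_p}A$. This ring is a product of $[k:\F_p]$ factors, one of which is $\Cf\hot_kA$, and the $p$-power map $\varphi_p$ of $\Cf$ permutes them cyclically. We will use the following result.

\begin{thm}[{\cite[Prop.~4.1 and its proof]{Pha23}}]\label{comparison}
There is an exact tensor equivalence $M\mapsto M^{\mathrm{cyc}}$ from families of type \emph{(c)} to families of type \emph{(a)}, compatible with base change, with a $(\varphi_p,G_K)$-equivariant isomorphism
\[
M^{\mathrm{cyc}}\otimes\Cf_A\cong\prod_{0\leq j<[k:\F_p]}(\varphi_p^j)^*\bigl(M\otimes(\Cf\hot_kA)\bigr).
\]
\end{thm}

When $A$ is a finite field, families of each type are equivalent to representations of $G_K$ (\cite{Fon90}, \cite[Thm.~1.6]{KR09}). Taking Frobenius invariants in the above isomorphism, we see that $M$ and $M^{\mathrm{cyc}}$ give the same representation.

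\subsection{The Herr complex}\label{Herr}
Let $M$ be of type (a). Let $\Delta$ be the torsion subgroup of $\Gamma$, and let $\gamma$ be a topological generator of $\Gamma/\Delta$. The Herr complex $\C^\bullet(M)$ is the Koszul complex of $\varphi-1$ and $\gamma-1$ on $M^\Delta$, placed in degrees $0,1,2$. Up to isomorphism, it does not depend on $\gamma$. By \cite[Thm.~5.1.22]{EG22}, it is perfect over $A$ and compatible with finite type base change. If $A$ is a finite field, it computes Galois cohomology (\cite{Her98}). For $M$ of type (c), we put $\C^\bullet(M):=\C^\bullet(M^{\mathrm{cyc}})$.

\begin{remark}
Reduction modulo a nilpotent ideal is a bijection on isomorphism classes of finite projective modules. Our results therefore extend at once to coefficient rings in which $p$ is only assumed to be nilpotent.
\end{remark}

\subsection{Lattices}\label{lattices}
Let $D$ be a finite projective $A((T))$-module. By a \textit{lattice} in $D$, we mean a finite \textit{projective} $A[[T]]$-submodule $\fL$ with $\fL[1/T]=D$. Since $A[[T]]$ is $T$-adically complete, we have $\fL\cong(\fL/T\fL)\otimes_AA[[T]]$. For the same reason, $K_0(A[[T]])=K_0(A)$.

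If $\fN\subseteq\fL$ are lattices, then $\fL/\fN$ is the kernel of the surjection $D/\fN\to D/\fL$ of projective $A$-modules. Hence it is finite projective over $A$. For arbitrary lattices we may therefore define
\[
[\fL:\fN]:=[\fL/T^n\fN]-[\fN/T^n\fN]\in K_0(A)\qquad(n\gg0).
\]
This index is additive in direct sums and commutes with base change. It also satisfies $[\fL:\fN]=[\fL:\fM]+[\fM:\fN]$.

\begin{lem}\label{injective}
The map $K_0(A)\to K_0(A((T)))$ is injective.
\end{lem}
\begin{proof}
It is enough to check that $[\fL/T\fL]=[\fN/T\fN]$ for two lattices in the same module. Computing $[\fL:T\fN]$ in two ways gives
\[
[\fL:T\fL]+[T\fL:T\fN]=[\fL:\fN]+[\fN:T\fN],
\]
and $[T\fL:T\fN]=[\fL:\fN]$.
\end{proof}

\section{The case \texorpdfstring{$K=\Qp$}{K=Qp}}\label{section Qp}

In this section $K=\Qp$ and $K_\infty=\Qp(\mu_{p^\infty})$. Thus $\E_A=A((T))$, we have $\varphi(T)=T^p$, and $a\in\Gamma=\Zp^\times$ acts by $T\mapsto(1+T)^a-1$.

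Fix a family $D$, and identify its underlying module with the image of an idempotent endomorphism $e$ of $A((T))^r$. Let $v$ be the $T$-adic valuation on $A((T))^r$. We say that an $A$-linear operator $u$ has \textit{order} $\geq j$ if $v(ux)\geq v(x)+j$ for all $x$. Choose $b\geq0$ such that $e$ has order $\geq-b$. The $A[[T]]$-module $D^+:=\{x\in D\mid v(x)\geq0\}$ is finitely generated, as $A$ is Noetherian. A subset of $D$ is \textit{bounded} if it lies in $T^{-j}D^+$ for some $j$.

\subsection{Perturbing the variable}

\begin{lem}\label{perturb}
Let $Y$ be an $A$-linear endomorphism of $D$ such that $Y-T$ has order $\geq3b+2$. Then there is an $A$-linear bijection $\alpha:D\to D$ which preserves $v$ and satisfies $\alpha T=Y\alpha$.
\end{lem}
\begin{proof}
Extend $Y$ to $A((T))^r$ by letting it act as $T$ on $\ker e$. The extension commutes with $e$, and has the form $T(1+u)$ with $u$ of order $\geq2b+1$. It is therefore bijective, and $Y^n-T^n$ has order $\geq n+2b+1$ for every $n\in\Z$. Define
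\[
\theta\Bigl(\sum_nT^nx_n\Bigr):=\sum_nY^nx_n\qquad(x_n\in A^r).
\]
Then $\theta T=Y\theta$, and $\theta-1$ has order $\geq2b+1$. In particular $\theta$ is bijective and preserves $v$.

The idempotent $e':=\theta^{-1}e\theta$ commutes with $T$, and $e'-e$ has order $\geq b+1$. Consider
\[
w:=e'e+(1-e')(1-e)=1+(e'-e)(2e-1).
\]
This operator commutes with $T$ and satisfies $we=e'w$. Since $w-1$ has order $\geq1$, it is bijective and preserves $v$. Now $\theta w$ commutes with $e$, and we take $\alpha$ to be its restriction to $D$.
\end{proof}

\subsection{The kernel of \texorpdfstring{$\psi$}{psi}}
As $D$ is \'etale, each $x\in D$ can be written uniquely as $\sum_{i=0}^{p-1}(1+T)^i\varphi(x_i)$ with $x_i\in D$. We put $\psi(x):=x_0$. The operator $\psi$ is an $A$-linear left inverse of $\varphi$, and it commutes with $\Gamma$.

\begin{lem}\label{estimates}
\emph{(1)} There is an integer $c\geq1$ such that $v(\varphi x)\geq pv(x)-c$ and $v(x_i)\geq v(x)/p-c$ for all $x\in D$ and all $i$.

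\emph{(2)} For every $j\geq1$, the operator $g-1$ on $D$ has order $\geq j$ for all $g\in\Gamma$ close enough to $1$.
\end{lem}
\begin{proof}
(1) Embed $\varphi^*D$ in $A((T))^r$ by $f\otimes x\mapsto f\cdot x(T^p)$. Then $v(1\otimes x)=pv(x)$. Moreover, if $\sum_i(1+T)^i\otimes x_i$ has valuation $\geq pn$, then each $x_i$ has valuation $\geq n$. It remains to note that the $A((T))$-linear isomorphism $\varphi^*D\to D$ changes $v$ by a bounded amount.

(2) Let $y_1,\ldots,y_t$ generate $D^+$. For $g$ close to $1$, we have $v(gy_i-y_i)\geq j$ for all $i$, and $g(T)/T\equiv1\bmod T^j$. Write $x=\sum f_iy_i$ with $v(f_i)\geq v(x)$. The claim follows from
\[
gx-x=\sum(gf_i-f_i)gy_i+\sum f_i(gy_i-y_i).\qedhere
\]
\end{proof}

Choose $n\geq2$ such that $\gamma_n-1$ has order $\geq3b+2$, where $\gamma_n:=1+p^n\in\Gamma$. Write $\Gamma=\Delta\times(1+2p\Zp)$. There are an integer $m\geq0$ and a topological generator $\gamma$ of the second factor with $\gamma^{p^m}=\gamma_n$. Put $X:=\gamma-1$. Since $X^{p^m}=\gamma_n-1$ has positive order, $D$ is an $A[[X]]$-module. The operators $\varphi$, $\psi$ and those in $\Delta$ are continuous, hence $A[[X]]$-linear. We set $W:=D^\Delta$.

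\begin{prop}\label{psi zero}
The operator $X$ is bijective on $W^{\psi=0}$. If we identify $A((X))$ with $A((T))$ by $X\mapsto T$, then $W^{\psi=0}$ is isomorphic to $D$ as a module. Every bounded subset of $W^{\psi=0}$ lies in a finitely generated $A[[X]]$-submodule.
\end{prop}
\begin{proof}
We have
\[
D^{\psi=0}=\bigoplus_{i\in(\Z/p^n)^\times}(1+T)^i\varphi^n(D),
\]
and $\Gamma$ permutes the summands through its simply transitive quotient $(\Z/p^n)^\times$. With $D_n:=(1+T)\varphi^n(D)$, this gives
\[
W^{\psi=0}\cong\bigoplus_{0\leq j<p^m}\gamma^jD_n=A[[X]]\otimes_{A[[X^{p^m}]]}D_n.
\]
Under the homeomorphism $D\to D_n$, $x\mapsto(1+T)\varphi^n(x)$, the operator $X^{p^m}=\gamma_n-1$ corresponds to
\[
Y:=(1+T)\gamma_n-1=T+(1+T)(\gamma_n-1).
\]
By Lemma \ref{perturb}, $D_n$ is an $A((X^{p^m}))$-module, isomorphic to $D$ if we identify $X^{p^m}$ with $T$. Hence $W^{\psi=0}$ is the base change of $D$ along $A((T))\to A((X))$, $T\mapsto X^{p^m}$. After renaming $X$ as $T$, this is $(\varphi^m)^*D$, which is isomorphic to $D$.

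Finally, consider a bounded subset of $W^{\psi=0}$. Applying Lemma \ref{estimates} (1) $n$ times, we see that its component in each $\gamma^jD_n$ comes from a bounded subset of $D$. The last claim follows, since $\alpha$ preserves $v$ and $D^+$ is finitely generated over $A[[T]]$.
\end{proof}

\subsection{The \texorpdfstring{$\psi$}{psi}-complex}
Let $\cP$ be the complex of $A[[X]]$-modules $[W\xrightarrow{\psi-1}W]$, placed in degrees $1$ and $2$.

\begin{prop}\label{psi complex}
The complex $\cP$ is perfect, and there are quasi-isomorphisms
\[
\cP[1/X]\simeq W^{\psi=0}[-1],\qquad \cP\otimes^{\mathbf L}_{A[[X]]}A\simeq\C^\bullet(D).
\]
\end{prop}
\begin{proof}
Put $W_j:=\{x\in W\mid v(x)\geq j\}$. Each quotient $W_i/W_j$ with $i\leq j$ is a finite $A$-module, and some power of $X$ carries $W_i$ into $W_j$. By Lemma \ref{estimates} (1), we have $W^{\psi=1}\subseteq W_{-2c}$, and for any $x\in W$ we have $\psi^j(x)\in W_{-2c-1}$ when $j\gg0$. Moreover, $\varphi$ strictly increases the valuation of every nonzero element of $W_{c+1}$.

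If $x\in W_{c+1}$, then $x=(\psi-1)\sum_{j\geq1}\varphi^j(x)$. So $H^2(\cP)$ is a quotient of $W_{-2c-1}/W_{c+1}$. Similarly, $W^{\varphi=1}$ injects into $W_{-2c}/W_{c+1}$. Both modules are therefore finite over $A$ and killed by a power of $X$.

Next, consider the exact sequence
\[
0\to W^{\varphi=1}\to W^{\psi=1}\xrightarrow{1-\varphi}W^{\psi=0}.
\]
The image of the last map is bounded, so it is finite over $A[[X]]$ by Proposition \ref{psi zero}. Thus $H^1(\cP)=W^{\psi=1}$ is finite over $A[[X]]$. The image contains every $x\in W^{\psi=0}\cap W_{c+1}$, because $\sum_{j\geq0}\varphi^j(x)$ is fixed by $\psi$. Hence $1-\varphi$ becomes bijective after inverting $X$. This gives the first quasi-isomorphism.

The map $(1,-\psi)$ from $[W\xrightarrow{\varphi-1}W]$ to $[W\xrightarrow{\psi-1}W]$ is surjective. Its kernel is $W^{\psi=0}$, on which $X$ is bijective. Taking cones of $X$, we obtain the second quasi-isomorphism.

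We have shown that $\cP$ has finitely generated cohomology over the Noetherian ring $A[[X]]$. Every maximal ideal of this ring contains $X$, so the derived fibres of $\cP$ at closed points are those of $\C^\bullet(D)$. They lie in degrees $[0,2]$, and it follows that $\cP$ is perfect.
\end{proof}

\begin{thm}\label{Qp main}
We have $[D]=-[\C^\bullet(D)]\otimes_AA((T))$ in $K_0(A((T)))$. If $H^0$ and $H^2$ vanish on every closed fibre of $D$, then $H^1(\C^\bullet(D))$ is finite projective over $A$, and
\[
D\cong H^1(\C^\bullet(D))\otimes_AA((T))
\]
as $A((T))$-modules.
\end{thm}
\begin{proof}
Since $K_0(A[[X]])=K_0(A)$, Proposition \ref{psi complex} gives $[\cP]=[\C^\bullet(D)]\otimes_AA[[X]]$. Now invert $X$ and apply Proposition \ref{psi zero}.

Under the extra hypothesis, the derived fibres of $\cP$ at closed points lie in degree $1$. So $\cP\simeq P[-1]$ with $P$ finite projective over $A[[X]]$, and $P/XP=H^1(\C^\bullet(D))$. We have $P\cong(P/XP)\otimes_AA[[X]]$, and we conclude by inverting $X$ again.
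\end{proof}

\begin{cor}\label{Qp free}
If $D$ has rank $d$ and $\#\F>2d+1$, then $D$ is free Zariski locally on $\Spec A$.
\end{cor}
\begin{proof}
Let $x$ be a closed point, with associated representation $\rho_x$. For $\lambda\in\F^\times$, replacing $\varphi$ by $\lambda\varphi$ does not change the module $D$, and it twists $\rho_x$ by an unramified character. Distinct values of $\lambda$ give distinct characters. A representation with nonzero $H^0$ has a trivial constituent, and by Tate duality one with nonzero $H^2$ has a cyclotomic constituent. This excludes at most $2d$ values of $\lambda$, so we may assume that both groups vanish at $x$. On a neighbourhood of $x$, the perfect complex $\C^\bullet(D)$ is then a free module placed in degree $1$, and Theorem \ref{Qp main} applies.
\end{proof}

\section{Classes in the Grothendieck group}

We return to an arbitrary $K$.

\subsection{An upper bound for the obstruction}
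Let $\overline K(A)$ be the cokernel of $K_0(A)[1/p]\to K_0(A((T)))[1/p]$.

\begin{lem}\label{degree}
Let $n\geq1$ and $u\in\F[[T]]^\times$. The continuous $A$-algebra endomorphism $T\mapsto uT^n$ of $A((T))$ acts on $\overline K(A)$ as multiplication by $n$. If $A$ is regular, then $K_0(A)\to K_0(A((T)))$ is surjective.
\end{lem}
\begin{proof}
Excision and localization (\cite[Thms.~7.1 and 7.4]{TT90}) give an exact sequence
\begin{multline*}
K_0(A[T^{\pm1}])\oplus K_0(A[[T]])\to K_0(A((T)))\to K_{-1}(A[T])\\
\to K_{-1}(A[T^{\pm1}])\oplus K_{-1}(A[[T]]).
\end{multline*}
By Bass's fundamental theorem (\cite[Ch.~III, \S\S3--4]{Wei13}), the last map is injective, and
\[
K_0(A[T^{\pm1}])=K_0(A)\oplus K_{-1}(A)\cdot\{T\}\oplus NK_0(A)^{\oplus2},
\]
where $\{T\}$ is the class of $T$ in $K_1$. So this group surjects onto $K_0(A((T)))$. If $A$ is regular, only the first summand is nonzero.

In general, $NK_0(A)$ is $p$-primary torsion because $pA=0$ (\cite{Wei81}). Hence every element of $\overline K(A)$ has the form $y\cdot\{T\}$ with $y\in K_{-1}(A)[1/p]$. Our endomorphism sends it to $ny\cdot\{T\}+y\cdot\{u\}$, and the second term comes from $K_0(A[[T]])[1/p]=K_0(A)[1/p]$.
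\end{proof}

\begin{prop}\label{upper bound}
For every family $M$ over $A$, there is an $s\geq0$ such that $p^sN[M]$ lies in the image of $K_0(A)\to K_0(\E_A)$.
\end{prop}
\begin{proof}
The factors of $M$ are pullbacks of $M^\circ$ along $A$-algebra maps. So it suffices to show that $N[M^\circ]=0$ in $\overline K(A)$.

By Galois descent, $M=\E\otimes_{\E^\Theta}M^\Theta$. Choose a uniformizer of $\E^\Theta$, and let $z\in\overline K(A)$ be the class of the factor of $M^\Theta$ below $M^\circ$. Lemma \ref{degree} gives $[M^\circ]=e_\infty z$.

Now pick $g\in\Gamma$ inducing the $q$-power map on $k_\infty$. The endomorphism $g^{-1}\varphi_q$ of $\E^\Theta$ fixes the field of constants and multiplies valuations by $q$. Each factor of $M^\Theta$ is therefore isomorphic to its own pullback along it. By Lemma \ref{degree} again, $qz=z$. Thus $N[M^\circ]=(q-1)z=0$.
\end{proof}

\subsection{The Euler characteristic formula}

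\begin{lem}\label{tilt injective}
If $y\in K_0(A)$ vanishes in $K_0(\Cf_A)$, then it vanishes in $K_0(A\otimes_\F\F')$ for some finite extension $\F'/\F$.
\end{lem}
\begin{proof}
Embed $\F$ in $\Cf$, and pass to the factor $\Cf\hot_\F A$ of $\Cf_A$. We may write $y=[P]-[P']$, where $P$ and $P'$ are finite projective $A$-modules which become isomorphic over this ring. Let
\[
\beta\in\Cf\hot_\F\mathrm{Hom}_A(P,P'),\qquad\beta'\in\Cf\hot_\F\mathrm{Hom}_A(P',P)
\]
be mutually inverse. We use the supremum norms with respect to $\F$-bases of the $\mathrm{Hom}$ groups. These norms are submultiplicative for composition.

If $t\in\Cf$ is a pseudo-uniformizer, then the algebraic closure of $\F((t))$ is dense in $\Cf$. So we can approximate $\beta$ and $\beta'$ by maps $\beta_1$ and $\beta_1'$ defined over a finite extension $\F'((t'))$ of $\F((t))$, with $\|\beta_1\beta_1'-1\|<1$ and $\|\beta_1'\beta_1-1\|<1$. Then $\beta_1$ is an isomorphism over the complete ring $(A\otimes_\F\F')((t'))$, and Lemma \ref{injective} applies.
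\end{proof}

\begin{lem}\label{induction}
Let $M$ be a family of type \emph{(a)} for $K$. There is a family $D$ of type \emph{(a)} for $\Qp$ such that $\C^\bullet(D)\simeq\C^\bullet(M)$, and such that $D\otimes\Cf_A$ is a direct sum of $[K:\Qp]$ modules of the form $g^*(M\otimes\Cf_A)$ with $g\in G_{\Qp}$.
\end{lem}
\begin{proof}
This is the usual induced module. The field $\E$ is a finite separable extension of the field of norms of $\Qp(\mu_{p^\infty})/\Qp$, of degree $[K_\infty:\Qp(\mu_{p^\infty})]$. We restrict scalars to the latter field, and put $D:=\Z[\Zp^\times]\otimes_{\Z[\Gamma]}M$. Every embedding of $\E$ into $\Cf$ over that field is induced by an element of $G_{\Qp}$, and this gives the description of $D\otimes\Cf_A$.

Let $H\subseteq\Zp^\times$ be generated by the torsion elements and a topological generator of $1+2p\Zp$. Then $H\cap\Gamma$ is the product of $\Delta$ and an infinite cyclic group which is dense in $\Gamma/\Delta$. By the normal basis theorem, $M$ has no higher $\Delta$-cohomology. So $\C^\bullet(M)$ is the fibre of $\varphi-1$ on $R\Gamma(H\cap\Gamma,M)$. Likewise, $\C^\bullet(D)$ is the fibre of $\varphi-1$ on $R\Gamma(H,D)$. The two agree by Shapiro's lemma.
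\end{proof}

\begin{thm}\label{Euler}
Let $M$ be a family of type \emph{(c)} over $A$. There is a unique $\kappa(M)\in K_0(A)[1/p]$ whose image in $K_0(A((T)))[1/p]$ is $[M]$. For some finite extension $\F'/\F$, we have
\[
[\C^\bullet(M)]=-[K:\Qp]\,\kappa(M)\quad\text{in }K_0(A\otimes_\F\F')[1/p].
\]
If $A$ is regular, the same holds without inverting $p$.
\end{thm}
\begin{proof}
Existence follows from Proposition \ref{upper bound}, as $N=1$, or from Lemma \ref{degree} in the regular case. Uniqueness is Lemma \ref{injective}.

The map $\varphi_p$ and the elements of $G_{\Qp}$ act on $\Cf_A$ by $A$-algebra automorphisms, so they fix all classes coming from $K_0(A)$. By Theorem \ref{comparison}, the class of $M^{\mathrm{cyc}}\otimes\Cf_A$ is therefore the image of $\kappa(M)$. Let $D$ be attached to $M^{\mathrm{cyc}}$ by Lemma \ref{induction}. Then the class of $D\otimes\Cf_A$ is the image of $[K:\Qp]\,\kappa(M)$. By Theorem \ref{Qp main}, it is also the image of $-[\C^\bullet(M)]$. We conclude by Lemma \ref{tilt injective}.
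\end{proof}

\begin{cor}
For families $M$ and $M'$ over $A$, we have
\[
[K:\Qp]\cdot[\C^\bullet(M\otimes M')]=-[\C^\bullet(M)]\cdot[\C^\bullet(M')]
\]
in $K_0(A\otimes_\F\overline\F_p)[1/p]$. If $K=\Qp$, this holds in $K_0(A)$.
\end{cor}
\begin{proof}
By uniqueness, $\kappa(M\otimes M')=\kappa(M)\kappa(M')$. For $K=\Qp$, use Theorem \ref{Qp main} and Lemma \ref{injective} instead.
\end{proof}

\section{Families which are not locally free}

It remains to show that the factor $N$ in Proposition \ref{upper bound} is needed. There is nothing to prove if $N=1$, so we assume that $q\geq3$. In this section we enlarge $\F$ whenever convenient, and a \textit{representation} is a continuous finite-dimensional representation of $G_K$ over $\overline\F_p$. Its \textit{inertial characters} are the Jordan--H\"older factors of its restriction to $I_K$.

\subsection{A Lubin--Tate family over the affine line}

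\begin{lem}\label{line}
There is a family of type \emph{(c)} and rank $2$ over $\F[s]$ whose fibres $\rho_0$ and $\rho_1$ at $s=0$ and $s=1$ have inertial characters $\{\eta,\eta^q\}$ and $\{1,\eta^{q+1}\}$ respectively, where $\eta$ has order $q^2-1$.
\end{lem}
\begin{proof}
We construct the action of $\Gamma$ by successive approximation, as is done for Wach modules in \cite{BLZ04}. The group $\Theta=\mu_{q-1}$ acts on $T$ by scaling, and it commutes with $\Gamma$. So, with $U:=T^{q-1}$, we have $g(U)\in U(1+Uk[[U]])$ for all $g\in\Gamma$. Let the matrix of $\varphi$ be
\[
P:=\begin{pmatrix}s&U\\1&0\end{pmatrix}=\begin{pmatrix}s&1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\0&U\end{pmatrix}.
\]
We look for the matrix $G_g$ of $g$ in $\mathcal G:=1+T^2\mathrm M_2(\F[s][[T]])$. The actions of $g$ and $\varphi$ commute exactly when $G_g$ is a fixed point of
\[
G\mapsto P\,\varphi(G)\,g(P)^{-1}.
\]
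This map sends $1$ to a matrix congruent to $1$ modulo $U$, which lies in $\mathcal G$ because $q\geq3$. It also turns a congruence modulo $T^j$ into one modulo $T^{qj-q+1}$, and $qj-q+1>j$ for $j\geq2$. It is thus a contraction of $\mathcal G$, with a unique fixed point $G_g$. Uniqueness gives the cocycle relation, and shows that $G_g=1$ for $g\in\Theta$. If $Pg(P)^{-1}\equiv1\bmod T^j$, then $G_g\equiv1\bmod T^j$, so the action is continuous.

The extension $K_\infty^\Theta/K$ is totally ramified and pro-$p$, with field of norms $k((U))$. Hence the inertial characters of a fibre can be read off from the $\varphi$-module over $k((U))$ with matrix $P$. For $s\in\{0,1\}$, the dual of the associated representation is the $k$-vector space of roots of
\[
x^{q^2}-sx^q-Ux.
\]
If $s=0$, this is a line over $\F_{q^2}$, on which inertia acts through a surjection onto $\F_{q^2}^\times$. This gives the claim for $\rho_0$. If $s=1$, reduction modulo the maximal ideal maps the roots onto $k$, so one inertial character of $\rho_1$ is trivial. As $\det P$ does not depend on $s$, the other one is $\eta^{q+1}$.
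\end{proof}

We put $\omega:=\det\rho_0$. Its restriction to $I_K$ is $\eta^{q+1}$, which has order $q-1$.

\subsection{Joining representations by a rational curve}
Write $\rho\sim\rho'$ if there is an open subscheme $V\subseteq\mathbf A^1_\F$ containing $0$ and $1$, together with a family over $V$ whose fibres at these points are $\rho$ and $\rho'$. By Theorem \ref{comparison}, the type of the family does not matter. The relation is reflexive and symmetric, and it is compatible with direct sums and tensor products. We do not claim that it is transitive.

\begin{prop}\label{linked}
There is a representation $\tau$ such that
\[
(1\oplus\tau)^{\oplus(q-1)}\sim(\omega\oplus\tau)^{\oplus(q-1)}.
\]
\end{prop}
\begin{proof}
Let $\mathcal R$ be the Grothendieck ring of representations with respect to direct sums. By the properties just listed, the set
\[
J:=\{[\rho]-[\rho']\mid\rho\sim\rho'\}
\]
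is an ideal of $\mathcal R$.

We claim that the class of $\rho$ in $\mathcal R/J$ only depends on its inertial characters. If $\rho$ is an extension of $\rho''$ by $\rho'$, write the matrices of $\varphi$ and $\Gamma$ in block triangular form. Multiplying the off-diagonal blocks by $s$ shows that $\rho\sim\rho'\oplus\rho''$. Next, multiplying $\varphi$ by $1+(\lambda-1)s$, for $\lambda\in\overline\F_p^\times$, joins $\rho$ to any of its unramified twists. Finally, the inertial characters of an irreducible representation form a single Frobenius orbit, each occurring once, and this orbit determines the representation up to an unramified twist. The claim follows.

Let $S\in\Z[x,y]$ be the polynomial with $S(a+b,ab)=a^{q+1}+b^{q+1}$. By the claim and Lemma \ref{line}, we have
\[
S([\rho_0],[\omega])\equiv2[\omega],\qquad S([\rho_1],[\omega])\equiv1+[\omega]^2\pmod J.
\]
Since $\rho_0\sim\rho_1$, we get $([\omega]-1)^2\in J$. Therefore
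\[
1\equiv[\omega]^{q-1}\equiv1+(q-1)([\omega]-1)\pmod J.
\]
Write $(q-1)([\omega]-1)=[\tau]-[\tau']$ with $\tau\sim\tau'$. By the Krull--Schmidt theorem,
\[
1^{\oplus(q-1)}\oplus\tau\cong\omega^{\oplus(q-1)}\oplus\tau'\sim\omega^{\oplus(q-1)}\oplus\tau.
\]
It remains to add $\tau^{\oplus(q-2)}$ to both sides.
\end{proof}

\subsection{The counterexample}

\begin{thm}\label{counterexample}
For $\F$ large enough, there are a finite type $\F$-domain $A$, a point $x\in(\Spec A)(\F)$ and a family $M$ over $A$ with the following property. If $M^{\oplus m}$ is stably free on a Zariski neighbourhood of $x$, then $N$ divides $m$.
\end{thm}
\begin{proof}
We may assume that we are in case (a) or (b). Put $r:=q-1$, and let $D_0$ and $D_1$ be the families over $\F$ attached to $1\oplus\tau$ and $\omega\oplus\tau$. By Proposition \ref{linked}, there is a family $\cM$ over an open $V\subseteq\mathbf A^1$ with fibres $D_0^{\oplus r}$ at $0$ and $D_1^{\oplus r}$ at $1$. Shrinking $V$, we may assume that it is stable under $s\mapsto1-s$. Let $\cM'$ be the pullback of $\cM$ by this involution.

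\smallskip
\textit{Step 1: construction of $M$.} Let $Q$ be the complement of the origin in an elliptic curve over $\F$ with a rational point of order $r$. Then $Q$ is a smooth affine curve which carries a line bundle $\cL$ of exact order $r$. As $\cO(Q)$ is a Dedekind domain, we can fix an isomorphism $\cL^{\oplus r}\cong\cO_Q^{\oplus r}$.

Let $B:=\cO(V\times Q)$, and consider the family
\[
M_B:=(\cM\otimes\cL)\oplus\cM'
\]
over $B$. Its restrictions to $\{0\}\times Q$ and $\{1\}\times Q$ are
\[
(D_0\otimes\cL^{\oplus r})\oplus(D_1\otimes\cO_Q^{\oplus r})\quad\text{and}\quad(D_1\otimes\cL^{\oplus r})\oplus(D_0\otimes\cO_Q^{\oplus r}).
\]
Our fixed isomorphism identifies both with the constant family $D_0^{\oplus r}\oplus D_1^{\oplus r}$.

We now collapse the two curves to a single point. Let $I:=s(s-1)B$ and $R:=\F+I\subseteq B$. Then
\[
\E_R=\E_B\times_{\E_{B/I}}\E_\F,
\]
and $\E_B\to\E_{B/I}$ is surjective. By Milnor patching (\cite[\S2]{Mil71}), the modules $M_B$ and $D_0^{\oplus r}\oplus D_1^{\oplus r}$ glue to a finite projective $\E_R$-module $M_R$, with an \'etale action of $\varphi$ and a commuting action of $\Gamma$. These actions are continuous, because the topology of $M_R$ is induced by that of $M_B$. So $M_R$ is a family over $R$.

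The ring $R$ need not be of finite type. However, the stack of families is limit preserving, so $M_R$ is the base change of a family $M$ over a finite type subalgebra $A\subseteq R$. Let $x$ be the point $A\to R/I=\F$.

\smallskip
\textit{Step 2: two lattices.} Suppose that $M^{\oplus m}$ is stably free over $A':=A[1/h]$, where $h(x)\neq0$. Then
\[
F:=(M^\circ_{A'})^{\oplus m}\oplus A'((T))^{\oplus t}
\]
is free for some $t$, and so it contains a lattice $\fN$. Put $B':=B[1/h]$. The function $h$ is a nonzero constant on $\{0,1\}\times Q$, so $\Spec B'$ contains both curves.

The ring $\cO(V)[[T]]$ is regular of dimension $2$. Hence the reflexive hull of any finitely generated submodule which spans $\cM^\circ$ is a lattice $\fM$. It is free, as $\cO(V)$ is a principal ideal domain. Choose a lattice $\fM'$ in $(\cM')^\circ$ in the same way. After base change to $B'$, we obtain a second lattice
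\[
\fL:=\bigl((\fM\otimes\cL)\oplus\fM'\bigr)^{\oplus m}\oplus B'[[T]]^{\oplus t}
\]
in $F_{B'}$. Put
\[
\delta:=\det[\fL:\fN_{B'}]\in\mathrm{Pic}(B').
\]
Since $\Spec B'$ is open in the smooth variety $\mathbf A^1\times Q$, the group $\mathrm{Pic}(B')$ is a quotient of $\mathrm{Pic}(\mathbf A^1\times Q)=\mathrm{Pic}(Q)$. In particular, $\delta$ has the same restriction to $\{0\}\times Q$ and to $\{1\}\times Q$.

We compute these restrictions. For $i=0,1$, choose a lattice $\fn_i$ in $D_i^\circ$, let $\fM_i$ be the fibre of $\fM$ at $i$, and put
\[
n_i:=[\fM_i:\fn_i^{\oplus r}]\in K_0(\F)=\Z.
\]
The curve $\{i\}\times Q$ maps to $x$, so the restriction of $\fN_{B'}$ to it is pulled back from the fibre of $F$ at $x$. The index of two such constant lattices has trivial determinant. We may therefore replace this restriction by the constant lattice
\[
(\fn_0^{\oplus r}\oplus\fn_1^{\oplus r})^{\oplus m}\oplus\F[[T]]^{\oplus t}.
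\]
Under the identification made in Step 1, its summand $\fn_i\otimes\cO_Q^{\oplus r}$ is $\fn_i^{\oplus r}\otimes\cL$, and
\[
[\fM_i\otimes\cL:\fn_i^{\oplus r}\otimes\cL]=n_i[\cL].
\]
On the remaining summands both lattices are constant. Thus $\delta$ restricts to $\cL^{\otimes mn_i}$ on $\{i\}\times Q$. As $\cL$ has order $r$, we conclude that
\begin{equation}\label{divisibility}
r\mid m(n_1-n_0).
\end{equation}

\textit{Step 3: degrees.} For a lattice $\mathfrak a$ in an \'etale $\Phi$-module over $\F((T))$, let $\deg\mathfrak a$ be the valuation of the determinant of the matrix of $\Phi$ in a basis of $\mathfrak a$. The change of basis formula gives
\[
\deg\mathfrak b=\deg\mathfrak a+(q_\infty-1)[\mathfrak a:\mathfrak b].
\]
The determinant of $\Phi$ in a basis of $\fM$ is a unit of $\cO(V)((T))$. As $\cO(V)$ is a domain, it is a power of $T$ times a unit of $\cO(V)[[T]]$. So $\deg\fM_0=\deg\fM_1$, and
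\[
(q_\infty-1)(n_1-n_0)=r(\deg\fn_1-\deg\fn_0).
\]
By \eqref{divisibility}, the integer $m(\deg\fn_1-\deg\fn_0)$ is divisible by $q_\infty-1$.

This integer is the degree of a lattice in $(\det D_1^\circ\otimes(\det D_0^\circ)^{-1})^{\otimes m}$, which is the $\Phi$-module attached to $\omega^m$. After rescaling by a power of $T$, this module has a basis vector on which $\Phi$ acts by a unit of $\F[[T]]$. Hence $\omega^m$ is unramified on $G_{K_\infty}$.

Finally, the inertia group of $K_\infty$ maps onto the subgroup of index $e_\infty$ in the tame inertia group of $K$. Since $\omega$ has order $q-1$ on $I_K$, it has order $(q-1)/e_\infty=N$ on that subgroup. So $N$ divides $m$.
\end{proof}

\begin{remark}
Steps 2 and 3 remain valid after any further finite extension of $\F$, so the obstruction cannot be removed by enlarging the coefficient field. They also show that, if $N>1$, the module $M^\circ$ has no lattice on any neighbourhood of $x$. On the other hand, $K_{-1}$ vanishes on henselian local rings (\cite{Dri06}), so this obstruction says nothing about the \'etale topology.
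\end{remark}

\end{document}
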